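# A short proof of injectivity for attenuated thermostat ray transforms in negative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assylbekov and Rea proved that, for a Gaussian thermostat of negative curvature on a surface, the ray transform attenuated by an arbitrary connection and Higgs field is injective on tensors modulo the natural obstruction. They deduced that the scattering data determine the connection and Higgs field up to gauge. Their proof uses a Carleman estimate in frequency, a unique continuation theorem and the theory of Whitney folds. We give a self-contained proof that uses none of these. After a scalar change of gauge, the triangle and Cauchy–Schwarz inequalities show that a nonnegative sequence tending to zero is nondecreasing. This gives the sharp degree bound in one step.

## 1. Introduction

### 1.1. The theorems

Let $(M,g)$ be a compact connected oriented surface with area form $\omega$, Gaussian curvature $K$ and unit circle bundle $\pi:SM\to M$. All data are smooth. Let $J$ be rotation by a right angle and let $E$ be a vector field on $M$. The *Gaussian thermostat* is the flow $\phi_t$ on $SM$ defined by
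$$D_t\dot\gamma=\langle E,J\dot\gamma\rangle J\dot\gamma .$$
We write $G$ for its generator and $K_E=K-\operatorname{div}E$ for its curvature.

Let $V$ generate the rotation of the fibres of $SM$. Every $u\in C^\infty(SM;\mathbb C^n)$ has a Fourier series $u=\sum_k u_k$, where $u_k$ lies in
$$\Omega_k=\{w\in C^\infty(SM;\mathbb C^n):Vw=ikw\}.$$
We say that $u$ has *degree $\le m$* if $u_k=0$ for $|k|>m$.

A *pair* $(A,\Phi)$ consists of a connection, that is, a $\mathfrak{gl}(n,\mathbb C)$-valued 1-form $A$, and a Higgs field $\Phi:M\to\mathfrak{gl}(n,\mathbb C)$. Both are also viewed as functions on $SM$. The connection is *unitary* if $A^*=-A$.

Suppose $\partial M\ne\emptyset$, with inward unit normal $\nu$ and second fundamental form $\Lambda$. Put $\partial_\pm SM=\{(x,v)\in\partial SM:\pm\langle v,\nu\rangle\ge0\}$. The thermostat is *non-trapping* if the exit time $\tau$ is finite on $SM$. It is *strictly convex* if $\Lambda>\langle E,\nu\rangle$ on $S(\partial M)$. Under these assumptions, for $f\in C^\infty(SM;\mathbb C^n)$, define $u^f$ and the invertible matrix function $U_{A,\Phi}$ by solving along orbits
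$$(G+A+\Phi)u^f=-f,\qquad u^f|_{\partial_-SM}=0,$$
$$(G+A+\Phi)U_{A,\Phi}=0,\qquad U_{A,\Phi}|_{\partial_+SM}=\mathrm{Id}.$$
The *attenuated ray transform* is $I_{A,\Phi}f=u^f|_{\partial_+SM}$. The *scattering data* are $C_{A,\Phi}=U_{A,\Phi}|_{\partial_-SM}$.

The main result of Assylbekov and Rea [AR, Theorems 5.2 and 1.3] is the following.

**Theorem 1.** *Let $(M,g,E)$ be strictly convex and non-trapping with $K_E<0$, and let $(A,\Phi)$ be any pair.*

*(a) If $f$ has degree $\le m$, where $m\ge0$, and $I_{A,\Phi}f=0$, then $f=(G+A+\Phi)u$ for a smooth $u$ of degree $\le m-1$ with $u|_{\partial SM}=0$.*

*(b) If $C_{A,\Phi}=C_{\tilde A,\tilde\Phi}$ for another pair $(\tilde A,\tilde\Phi)$, then there is a smooth $Q:M\to GL(n,\mathbb C)$ with $Q|_{\partial M}=\mathrm{Id}$, $\tilde A=Q^{-1}(d+A)Q$ and $\tilde\Phi=Q^{-1}\Phi Q$.*

The same argument gives their results for closed surfaces [AR, Theorems 1.8 and 1.7].

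**Theorem 2.** *Let $M$ be closed, $K_E<0$ and $m\ge1$. Let $(A,\Phi)$ be a pair with $A$ unitary, and put $F_A=dA+A\wedge A$. Suppose that the extreme eigenvalues $r_{\min},r_{\max}$ of $i\star F_A$ satisfy*
$$\int_M r_{\min}\,\omega>2\pi m\chi(M),\qquad \int_M r_{\max}\,\omega<-2\pi m\chi(M).\tag{1}$$

*(a) If $u$ is smooth and $(G+A+\Phi)u$ has degree $\le m$, then $u$ has degree $\le m-1$.*

*(b) Suppose that $m=1$, that $\Phi^*=-\Phi$, and that the pair is transparent, meaning that $G+A+\Phi$ has trivial holonomy along every periodic orbit. Then $\Phi=0$ and $(d+A)Q=0$ for a smooth $Q:M\to U(n)$.*

In [AR] one may assume, in place of (1), that $\|i\star F_A\|_{L^\infty}<\kappa$ and $K_E\le-\kappa$. This implies (1), because $\kappa\operatorname{Area}(M)\le-\int_MK_E\,\omega=-2\pi\chi(M)$.

**Tensor form.** A smooth function of degree $\le m-1$ is a sum $p+q$ of symmetric tensors of orders $m-1$ and $m-2$, with $q=0$ if $m=1$. Let $f,h$ be symmetric tensors of orders $m,m-1$. Separating even and odd parts in Theorem 1(a) shows that $I_{A,\Phi}(f+h)=0$ if and only if
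$$f=(G+A)p+\Phi q,\qquad h=\Phi p+(G+A)q$$
for some $p,q$ vanishing on $\partial M$.

The introductory statements [AR, Theorems 1.5 and 1.8] omit $q$. This is correct for $m=1$ but not in general: take $m=2$, $A=\Phi=0$, $f=0$ and $h=dq$, where $q$ is a nonconstant function supported in the interior. We have therefore used the formulation by degrees, which is the one restated and proved in [AR, §5].

### 1.2. Previous work

To my knowledge, the only proof of Theorem 1 is that of [AR]. It adapts the proof of Paternain and Salo [PS1] for geodesic flows and has three steps.

1. *Smoothness of $u^f$.* Following Pestov and Uhlmann [PU] and Paternain, Salo and Uhlmann [PSU], one characterizes smooth first integrals through the scattering relation. This uses the theory of Whitney folds [H, Theorem C.4.4].
2. *Finite degree.* From an energy identity one derives a Carleman estimate with weights $k^{2s}$, and absorbs $A$ and $\Phi$ by taking $s$ large. The absorption needs $|k|\ge2s+1$, so it eliminates only the high modes.
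3. *Descent.* The remaining modes are eliminated one by one, using the unique continuation theorem for twisted conformal Killing tensors of Guillarmou, Paternain, Salo and Uhlmann [GPSU, Theorem 5.2].

For geodesic flows and skew-Hermitian pairs, finite degree had been obtained from recurrences that rely on skew-symmetry [P, GPSU]. The unattenuated thermostat transform was treated by Assylbekov and Zhou [AZ].

For geodesic flows on simple surfaces there is a different method, based on holomorphic integrating factors and loop group factorization [PSU, PS2]. Jathar, Kar and Railo [JKR] extended the factorization to thermostats. For $m=1$ it reduces general pairs to skew-Hermitian ones.

### 1.3. What is new

The contribution of this paper is the proof.

* **Steps 2 and 3 are replaced by one recurrence**, inequality (8) below. It is written for norms instead of squared norms, so there are no cross terms to cancel or absorb, and $A$ and $\Phi$ may be arbitrarily large. We are then free to make the relevant curvature positive by a non-unitary scalar gauge. After that the recurrence holds for *every* $k>m$, and no modes are left for unique continuation.
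* **Step 1 is replaced by a direct induction.** The first derivatives of $u^f$ again solve a linear transport system with smooth boundary values. Gronwall's inequality then bounds derivatives of all orders.

The proof of Theorem 1 uses only calculus on manifolds, basic ODE theory and the solvability of $\Delta\varphi=\text{const}$ on a surface with boundary. Theorem 2(b) also uses the same facts from hyperbolic dynamics as [AR].

Several ingredients are known. The energy identity and its use in a recurrence go back to Guillemin and Kazhdan [GK]. Versions with connections and for thermostats are in [P, AZ, AR], and we rederive the one we need from Stokes' theorem. The idea that smoothness can pay for a polynomial loss in $k$ is due to [PS1]. Shifting curvature by a factor $e^\varphi$ is classical in complex analysis, and is used in [GPSU, §8] and [AR, §6.2] for the descent on closed surfaces. The use of short orbits in §4 is standard in boundary determination.

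## 2. The energy identity

Let $\psi_0$ be the Levi-Civita connection form on $SM$. Its value on the velocity of a curve $(x(t),v(t))$ is $\langle D_tv,Jv\rangle$, and $d\psi_0=-K\pi^*\omega$. The 1-form $\lambda(v)=\langle E,Jv\rangle$ on $M$ equals $-\iota_E\omega$, so
$$d\lambda=-(\operatorname{div}E)\,\omega.\tag{2}$$
Hence $\psi=\psi_0-\pi^*\lambda$ is a rotation invariant 1-form with
$$\psi(V)=1,\qquad d\psi=-K_E\,\pi^*\omega .$$

The thermostat equation says that $G(x,v)$ is the lift of $v$ to $\ker\psi$. Let $H(x,v)$ be the lift of $Jv$ to $\ker\psi$. Then $G,H,V$ is a frame on $SM$, and the rotation invariance of $\ker\psi$ gives
$$[V,G]=H,\qquad [V,H]=-G.$$
We take $L^2$ norms and inner products with respect to the volume form $\pi^*\omega\wedge\psi$, which equals 1 on this frame.

For a connection $A$, put
$$A_\pm(x,v)=\tfrac12\big(A(v)\mp iA(Jv)\big),\qquad D^A_\pm=\tfrac12(G\mp iH)+A_\pm .$$
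Then $G+A=D^A_++D^A_-$. The commutators above and $VA_\pm=\pm iA_\pm$ show that $D^A_\pm$ maps $\Omega_k$ to $\Omega_{k\pm1}$.

In §§2–3 the boundary may be empty, in which case boundary conditions are void.

**Lemma 3.** *If $B$ is a unitary connection and $w\in\Omega_k$ vanishes on $\partial SM$, then*
$$\|D^B_+w\|^2=\|D^B_-w\|^2+\tfrac12\big((i\star F_B-kK_E)w,w\big).$$

*Proof.* Let $\nabla=d+\pi^*B$. Since $B$ is unitary,
$$d\big(w^*\nabla w\wedge\psi\big)=\big((\nabla w)^*\wedge\nabla w+w^*(\pi^*F_B)w\big)\wedge\psi-w^*\nabla w\wedge d\psi .$$
Put $a=\nabla_Gw$ and $b=\nabla_Hw$, and note that $\nabla_Vw=ikw$. On the frame $(G,H,V)$ the right side equals
$$a^*b-b^*a+w^*(\star F_B)w+ikK_E|w|^2 .$$
By Stokes' theorem this function has integral zero. Since $D^B_\pm w=\frac12(a\mp ib)$, we have
$$a^*b-b^*a=2i\big(|D^B_+w|^2-|D^B_-w|^2\big).$$
Integrate and divide by $2i$. ∎

To an arbitrary connection $A$ we attach a unitary connection $B$ and a Hermitian matrix function $R_A$ on $M$:
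$$B=A_+-(A_+)^*,\qquad R_A=i\star F_B .$$
This is the usual construction of the Chern connection. If $A$ is unitary, then $B=A$. In general $B_+=A_+$, so
$$D^A_+=D^B_+,\qquad D^A_-=D^B_-+(A-B).\tag{3}$$

Let $\varphi$ be a real function on $M$, and write $\Delta=\operatorname{div}\operatorname{grad}$. Replacing $A$ by $A-d\varphi$ adds to $B$ the scalar 1-form $v\mapsto i\,d\varphi(Jv)$. By (2), applied to the field $\operatorname{grad}\varphi$, the exterior derivative of this form is $-i(\Delta\varphi)\omega$. Therefore
$$R_{A-d\varphi}=R_A+\Delta\varphi.\tag{4}$$

## 3. The degree bound

**Proposition 4.** *Let $K_E<0$, let $m\ge1$, and let $(A,\Phi)$ be any pair. Suppose that for some $\varphi\in C^\infty(M;\mathbb R)$,*
$$R_A-mK_E+\Delta\varphi\quad\text{is positive definite on }M.\tag{5}$$
*Let $u\in C^\infty(SM;\mathbb C^n)$ vanish on $\partial SM$, and put $f=(G+A+\Phi)u$. If $f_k=0$ for all $k>m$, then $u_k=0$ for all $k\ge m$.*

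*Proof.* We have $(G+A-d\varphi+\Phi)(e^\varphi u)=e^\varphi f$, and multiplication by $e^\varphi$ preserves each $\Omega_k$. By (4), we may therefore assume that $\varphi=0$. Write $D_\pm=D^A_\pm$.

Choose $c>0$ with $R_A-mK_E\ge2cm$ and $-K_E\ge2c$. Then $R_A-kK_E\ge2ck$ for all $k\ge m$, so Lemma 3 and (3) give
$$\|D^B_-u_k\|^2+ck\|u_k\|^2\le\|D_+u_k\|^2\qquad(k\ge m).\tag{6}$$

Let $L=\sup|A-B|+\sup|\Phi|$, using operator norms on $SM$, and fix an integer $N\ge L^2/c$. By (3), Cauchy–Schwarz in $\mathbb R^2$ and (6), for $k\ge m$ we have
$$
\begin{aligned}
\|D_-u_k\|+\|\Phi u_k\|&\le\|D^B_-u_k\|+L\|u_k\|\\
&\le\Big(1+\frac{L^2}{ck}\Big)^{1/2}\|D_+u_k\|\le\Big(1+\frac1k\Big)^N\|D_+u_k\|.
\end{aligned}\tag{7}
$$

For $k>m$, the equation $f_k=0$ reads
$$D_+u_{k-1}+\Phi u_k+D_-u_{k+1}=0 .$$
Put $e_k=\|D_+u_{k-1}\|+\|D_-u_k\|$. The triangle inequality and (7) give
$$e_k\le\|D_-u_k\|+\|\Phi u_k\|+\|D_-u_{k+1}\|\le\Big(1+\frac1k\Big)^Ne_{k+1}\qquad(k>m).\tag{8}$$

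Thus the nonnegative sequence $k^Ne_k$, $k>m$, is nondecreasing. It also tends to zero, because $D_+u_{k-1}$ and $D_-u_k$ are Fourier modes of the smooth functions $D_+u$ and $D_-u$, and so decay faster than any power of $k$. Hence $e_k=0$ for all $k>m$. In particular $D_+u_k=0$ for all $k\ge m$, and (6) gives $u_k=0$. ∎

## 4. Smoothness

**Lemma 5.** *Let the thermostat be strictly convex and non-trapping. If $f$ is smooth and $I_{A,\Phi}f=0$, then $u^f$ is smooth on $SM$.*

*Proof.* Extend $g$ and $E$ slightly beyond $M$. Let $\rho$ be the signed distance to $\partial M$, positive inside; we use it only near $\partial M$. On $\partial SM$, the function $G\rho=\langle v,\nu\rangle$ vanishes exactly on $\Gamma=S(\partial M)$. These zeros are simple, since $VG\rho=\pm1$ on $\Gamma$.

By strict convexity, $G^2\rho=-\Lambda+\langle E,\nu\rangle<0$ on $\Gamma$. So an orbit through a point of $\Gamma$ lies outside $SM$ for small $t\ne0$. By continuity of the flow, $\tau(z)\to0$ as $z\to\Gamma$. Also, an orbit starting in $SM\setminus\Gamma$ cannot reach $\Gamma$ while staying in $SM$, so it exits transversally. By the implicit function theorem, $\tau$ is smooth on $SM\setminus\Gamma$, and hence so is $u^f$. In particular $\tau$ is continuous on $SM$, and therefore bounded.

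Call a function $w\in C^\infty(SM\setminus\Gamma;\mathbb C^r)$, with $r$ arbitrary, *admissible* if
$$Gw=Ph_0$$
is affine in $w$ with smooth coefficients and $w$ has smooth boundary values. Precisely, writing $h_0=(w,1)$ and $P=(S\;\;h)$, we require
$$Gw=Sw+h\ \text{ on }SM\setminus\Gamma,\qquad w=b\ \text{ on }\partial SM\setminus\Gamma,\tag{9}$$
where the matrix $S$ and the vectors $h,b$ are smooth on all of $SM$. Since $I_{A,\Phi}f=0$, the function $u^f$ is admissible with $b=0$.

**Claim.** *If $w$ is admissible, then $w$ is bounded and $w'=(w,Gw,Hw,Vw)$ is admissible.*

Adding a function that is smooth on $SM$ preserves admissibility, so we may assume $b=0$. Integrating (9) backwards from the exit point, Gronwall's inequality gives $|w|\le\text{const}\cdot\tau$. Thus $w$ is bounded and tends to zero at $\Gamma$.

For $Z\in\{G,H,V\}$ we have
$$G(Zw)=Z(Sw+h)+[G,Z]w,$$
and $[G,Z]$ is a combination of $G,H,V$ with smooth coefficients. So $w'$ solves an equation of the form required in (9).

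It remains to find the boundary values of $w'$. Let $z\in\partial_+SM\setminus\Gamma$ tend to a given $z_0\in\Gamma$. Since $w$ vanishes at both ends of the orbit of $z$,
$$0=\frac1{\tau(z)}\int_0^{\tau(z)}(Sw+h)(\phi_tz)\,dt\longrightarrow h(z_0).$$
So $h=0$ on $\Gamma$. As the zeros of $G\rho$ on $\partial SM$ are simple, $\sigma=h/G\rho$ extends smoothly from $\partial SM\setminus\Gamma$ to $\partial SM$.

Along $\partial SM\setminus\Gamma$ we have $w=0$, so $dw$ is a multiple of $d\rho$. Evaluating on $G$ gives $dw=\sigma\,d\rho$. Hence
$$w'=(0,\ \sigma\,G\rho,\ \sigma\,H\rho,\ 0)\quad\text{on }\partial SM\setminus\Gamma .$$
The right side is smooth on $\partial SM$, so it extends smoothly to $SM$. This proves the claim.

By induction, the derivatives of $u^f$ of every order are bounded on $SM\setminus\Gamma$. Each of them is then Lipschitz on the interior of a small coordinate half-ball, and extends continuously to the boundary. So $u^f|_{SM\setminus\Gamma}$ has a smooth extension to $SM$. The extension vanishes on $\Gamma$, as does $u^f$. ∎

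## 5. Proofs of the theorems

Reversing the orientation of $M$ leaves $G$ and $K_E$ unchanged and exchanges $\Omega_k$ with $\Omega_{-k}$. It therefore suffices to prove the degree bounds for positive modes, provided that the hypotheses do not depend on the orientation. For Theorem 1 this is clear. For Theorem 2, reversal changes the sign of $\star F_A$ and so exchanges the two inequalities in (1).

**Proof of Theorem 1(a).** The function $u=-u^f$ solves $(G+A+\Phi)u=f$ and vanishes on $\partial SM$. It is smooth by Lemma 5.

Let $m\ge1$. Since $\partial M\neq\emptyset$, we can solve the Dirichlet problem $\Delta\varphi=t$, $\varphi|_{\partial M}=0$, for any constant $t$. For large $t$, condition (5) holds, and Proposition 4 gives the result.

If $m=0$, the case $m=1$ shows that $u$ is a function on $M$. The part of the equation that is odd in $v$ is $du+Au=0$. Since $u|_{\partial M}=0$, integration along paths gives $u=0$. ∎

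**Proof of Theorem 1(b).** We use the standard pseudolinearization, as in [PSU, AR]. The function $Q=U_{A,\Phi}U_{\tilde A,\tilde\Phi}^{-1}$ is invertible, equals $\mathrm{Id}$ on $\partial SM$, and satisfies
$$GQ+(A+\Phi)Q-Q(\tilde A+\tilde\Phi)=0.\tag{10}$$
On $\mathbb C^{n\times n}$, consider the pair given by $W\mapsto AW-W\tilde A$ and $W\mapsto\Phi W-W\tilde\Phi$. For this pair, (10) says that $Q-\mathrm{Id}=u^f$ with $f=A-\tilde A+\Phi-\tilde\Phi$.

This $f$ has degree $\le1$, and its transform vanishes. By (a), $Q$ is a smooth function on $M$. The odd and even parts of (10) are then $dQ+AQ=Q\tilde A$ and $\Phi Q=Q\tilde\Phi$. ∎

**Proof of Theorem 2(a).** Here $R_A=i\star F_A$. By (1) and Gauss–Bonnet, the continuous function $a=r_{\min}-mK_E$ has mean $\bar a>0$. Choose a smooth function $s$ with the same mean and with $|s-a|<\bar a$. Since $\bar a-s$ has mean zero, we can solve $\Delta\varphi=\bar a-s$. Then
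$$R_A-mK_E+\Delta\varphi\ge a+\bar a-s>0,$$
and Proposition 4 applies. ∎

**Proof of Theorem 2(b).** As in [AR], we use two facts from hyperbolic dynamics.

* On a closed surface with $K_E<0$, the thermostat flow is Anosov [W, Theorem 5.2]. It is transitive, as is every Anosov flow on a circle bundle over a closed surface [Gh].
* A smooth $U(n)$-valued cocycle over a smooth transitive Anosov flow, trivial on all periodic orbits, has the form $Q(\phi_tz)Q(z)^{-1}$ for a smooth $U(n)$-valued function $Q$ [L, NT].

They give a smooth $Q:SM\to U(n)$ with $(G+A+\Phi)Q=0$. By (a), applied to its columns with $m=1$, $Q$ is a function on $M$. The odd and even parts of the equation are $(d+A)Q=0$ and $\Phi Q=0$, and the latter gives $\Phi=0$. ∎

## References

[AR] Y. M. Assylbekov, F. T. Rea, *The attenuated ray transforms on Gaussian thermostats with negative curvature*, arXiv:2102.04571.

[AZ] Y. M. Assylbekov, H. Zhou, *Invariant distributions and tensor tomography for Gaussian thermostats*, arXiv:1410.7006.

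[Gh] É. Ghys, *Flots d'Anosov sur les 3-variétés fibrées en cercles*, Ergodic Theory Dynam. Systems 4 (1984), 67–80.

[GK] V. Guillemin, D. Kazhdan, *Some inverse spectral results for negatively curved 2-manifolds*, Topology 19 (1980), 301–312.

[GPSU] C. Guillarmou, G. P. Paternain, M. Salo, G. Uhlmann, *The X-ray transform for connections in negative curvature*, Comm. Math. Phys. 343 (2016), 83–127.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[JKR] S. R. Jathar, M. Kar, J. Railo, *Loop group factorization method for the magnetic and thermostatic nonabelian ray transforms*, arXiv:2312.06023.

[L] A. N. Livšic, *Cohomology of dynamical systems*, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 1296–1320.

[NT] V. Niţică, A. Török, *Regularity of the transfer map for cohomologous cocycles*, Ergodic Theory Dynam. Systems 18 (1998), 1187–1209.

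[P] G. P. Paternain, *Transparent pairs*, arXiv:1012.0492.

[PS1] G. P. Paternain, M. Salo, *Carleman estimates for geodesic X-ray transforms*, Ann. Sci. Éc. Norm. Supér. 56 (2023), 1339–1379.

[PS2] G. P. Paternain, M. Salo, *The non-Abelian X-ray transform on surfaces*, arXiv:2006.02257.

[PSU] G. P. Paternain, M. Salo, G. Uhlmann, *The attenuated ray transform for connections and Higgs fields*, Geom. Funct. Anal. 22 (2012), 1460–1489.

[PU] L. Pestov, G. Uhlmann, *Two dimensional compact simple Riemannian manifolds are boundary distance rigid*, Ann. of Math. 161 (2005), 1093–1110.

[W] M. P. Wojtkowski, *W-flows on Weyl manifolds and Gaussian thermostats*, J. Math. Pures Appl. 79 (2000), 953–974.
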